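\documentclass[12pt, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\prk}{\operatorname{prk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Vo}{\operatorname{Vo}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Recognition by the orders of vanishing elements]{Simple classical groups of large dimension are almost recognizable by the orders of vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a finite group $G$ is vanishing if it is a zero of an irreducible complex character, and $\Vo(G)$ is the set of orders of such elements. Let $L$ be a simple linear or unitary group of dimension at least $100$, or a simple symplectic or orthogonal group of dimension at least $200$, over any finite field. We prove that $\Vo(G)=\Vo(L)$ if and only if $G$ and $L$ have the same element orders. Hence every such $G$ is almost simple with socle $L$, and these groups are known. Nothing is assumed about the order of $G$.
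\end{abstract}

\maketitle

\section{Introduction}

All groups considered are finite, and $\omega(G)$ stands for the \emph{spectrum} of a group $G$, the set of its element orders. An element $x\in G$ is \emph{vanishing} if $\chi(x)=0$ for some irreducible complex character $\chi$ of $G$. We ask how far $G$ is determined by the set
$$
\Vo(G)=\{|x| : x\text{ is a vanishing element of }G\}.
$$
Let $h(G)$ and $h_V(G)$ be the numbers of isomorphism types of groups $H$ with $\omega(H)=\omega(G)$ and with $\Vo(H)=\Vo(G)$, respectively. The group $G$ is \emph{V-recognizable} if $h_V(G)=1$, and \emph{almost V-recognizable} if $h_V(G)$ is finite.

For the whole spectrum of a simple group $L$, the answer is known. Vasil'ev, Grechkoseeva and Mazurov \cite{VGM} proved that $L$ is determined by $\omega(L)$ and $|L|$. In 2015 it was shown that, for a classical group $L$ of large dimension, $\omega(G)=\omega(L)$ alone forces $L\leq G\leq\Aut L$ \cite{Vas15,GV15}. In 2026 Grechkoseeva, Staroletov and Vasil'ev \cite{GSV} finished the determination of $h(L)$ for all simple groups.

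Much less is known about vanishing elements. Most of the work assumes in addition that $|G|=|L|$, as in \cite[Problem 19.30]{Kou}. For example, sporadic and alternating groups are treated under this assumption in \cite{GIA}. Without it, V-recognizability was established for the groups $L_2(2^a)$ \cite{ZLS}, for $J_1$ and $J_4$ by Yan (see the account in \cite{Zh}), and for certain groups $E_8(p)$ \cite{Zh}. We know of no such result for a family of unbounded Lie rank.

If $L$ is a simple group of Lie type, then $\Vo(L)=\omega(L)\setminus\{1\}$. The difficulty lies in the unknown group $G$, where $\Vo(G)$ can be far smaller than $\omega(G)$. For instance, a solvable group can have arbitrarily large cocliques in the prime graph built from $\Vo(G)$ \cite{DPSS2}, while cocliques of its ordinary prime graph have size at most two. Many elements of the Fitting subgroup can be nonvanishing \cite{INW}, so $\Vo(G)$ gives no evident bound on the exponent of this subgroup. Theorems on groups with $\omega(G)=\omega(L)$ therefore cannot be applied directly.

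We solve the problem for the classical groups of large dimension. Write $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$.

\begin{theorem}\label{t:solution}
Let $L$ be one of the simple groups $L_n^\pm(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$, $O_{2n}^\pm(q)$, where $n\geq100$. For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item $\Vo(G)=\Vo(L)$;
\item $\omega(G)=\omega(L)$.
\end{enumerate}
Every such $G$ is almost simple with socle isomorphic to $L$. In particular, $h_V(L)=h(L)<\infty$.
\end{theorem}

\begin{rem}
The groups satisfying (ii) are listed in \cite[Tables 1--6]{Survey}, so Theorem~\ref{t:solution} describes all groups satisfying (i). It also shows that $L$ is V-recognizable exactly when $h(L)=1$. This is the case for $S_{2n}(2)$ with $n\geq100$, which has no outer automorphisms.
\end{rem}

\begin{rem}
The bound $100$ was chosen to keep the estimates short. We do not treat alternating groups, exceptional groups, or classical groups of smaller dimension.
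\end{rem}

Nearly all of the paper is devoted to the following statement.

\begin{theorem}\label{t:main}
Let $L$ be as in Theorem~\ref{t:solution} and let $\Vo(G)=\Vo(L)$. Then $G$ is almost simple, and its socle $S$ satisfies $S\simeq L$ or $\{S,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$.
\end{theorem}

Let us deduce Theorem~\ref{t:solution}. If (ii) holds, then $L\leq G\leq\Aut L$ by \cite[Theorem~1]{GSV}. All nonidentity elements of $L$ are vanishing in $G$ by Lemma~\ref{l:van}(ii) below, and (i) follows. Conversely, assume (i), so that $\omega(L)\subseteq\omega(G)$. By Theorem~\ref{t:main} and Lemma~\ref{l:coset}, the order of every element of $G$ divides the order of an element $z\in G$ with $\langle z\rangle\cap S\neq1$. Such an element is vanishing by Lemma~\ref{l:van}(ii). Hence $\omega(G)\subseteq\omega(L)$.

The proof of Theorem~\ref{t:main} follows the strategy of \cite{GSV}. Cocliques of the prime graph carry the primitive part of $q^i-1$ from $L$ into a composition factor $S$ of $G$, and this bounds the field of $S$ from below. A large cyclic torus of $S$ must yield an element order of $L$, and this bounds the field from above. The two bounds are then played against each other. The comparison of cocliques through a given prime goes back to Vasil'ev \cite{Vas15}. The congruence used for field automorphisms in Lemma~\ref{l:good} and the size estimate in Lemma~\ref{l:tS} adapt arguments of Vasil'ev and Staroletov; cf.\ \cite[Lemmas 2.17 and 3.2]{GSV}. The use of characters of defect zero is taken from \cite{DPSS1}.

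Two further steps are needed here. Lemma~\ref{l:factor} shows that the Fitting subgroup cannot destroy the large cocliques. In Section~\ref{s:ident} we read off the type of $S$ from the neighborhoods of primes that occupy between a third and a half of the dimension. This argument does not depend on the characteristic of $S$, and it uses no information on the exponent of the solvable radical.

\section{Preliminaries}

\subsection{Primitive prime divisors}

We write $(a)_r$ for the $r$-part of an integer $a$ and $\pi(a)$ for its set of prime divisors. Also $\Phi_i$ is the $i$th cyclotomic polynomial and $\varphi$ is Euler's function. For an integer $a$ with $|a|\geq2$, let $R_i(a)$ be the set of odd primes modulo which $a$ has order $i$, and let $k_i(a)=\prod_{r\in R_i(a)}(a^i-1)_r$. The primes in $R_i(a)$ are congruent to $1$ modulo $i$, and $R_i(a)\neq\varnothing$ for $i>6$ by Zsigmondy's theorem.

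\begin{lemma}\label{l:k}
Let $i\geq3$ and let $\ell$ be the largest prime divisor of $i$, so that $\ell\leq\varphi(i)+1$.
\begin{enumerate}
\item $|a|^{\varphi(i)}/(2\ell)<k_i(a)<2|a|^{\varphi(i)}$.
\item If $i=2^\alpha3^\beta$ with $\alpha\geq2$, then every prime divisor of $k_i(a)-1$ divides $a(a^{i/2}-1)$.
\item If $i\in\{5\cdot2^\alpha,7\cdot2^\alpha,9\cdot2^\alpha\}$ with $\alpha\geq3$ and $a\geq2$, then $k_i(\pm a)=\Phi_i(a)$ and $\frac45a^{\varphi(i)}<\Phi_i(a)<a^{\varphi(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemmas 2.3 and 2.4]{GSV}, we have $|a|^{\varphi(i)}/2<\Phi_i(a)<2|a|^{\varphi(i)}$ and $k_i(a)=\Phi_i(a)/c$ with $c\in\{1,\ell\}$. Moreover, $c=1$ unless $i/(i)_\ell$ divides $\ell-1$. This gives (i). In (ii), the number $k_i(a)-1$ is $a^{i/2}$ or $(a^{i/2}-1)/2$ if $\beta=0$, and is $a^{i/6}(a^{i/6}-1)$ otherwise. In (iii), $c=1$ and $\Phi_i(\pm a)=(b^\ell+1)/(b+1)$ with $b=a^{i/2\ell}\geq16$.
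\end{proof}

\begin{lemma}[Nagura \cite{Nag}]\label{l:nagura}
For $x\geq25$, there is a prime strictly between $x$ and $6x/5$.
\end{lemma}

\subsection{Prime graphs and element orders of classical groups}

The vertices of the \emph{prime graph} $GK(Y)$ of a group $Y$ are the primes in $\pi(Y)=\pi(|Y|)$, and distinct primes $r,s$ are adjacent when $rs\in\omega(Y)$. A \emph{coclique} is a set of pairwise nonadjacent vertices. Let $t(Y)$ be the largest size of a coclique, and let $t(r,Y)$ be the largest size of a coclique containing $r$.

In this subsection, $X$ is one of $L_n^\varepsilon(q)$, $S_{2n}(q)$, $O_{2n+1}(q)$, $O_{2n}^\varepsilon(q)$, where $q$ is a power of a prime $p$ and $\prk X=n\geq60$. We use the following notation.
\begin{itemize}
\item If $X=L_n^\varepsilon(q)$, put $l(X)=n-1$, $R_i(X)=R_i(\varepsilon q)$, $k_i(X)=k_i(\varepsilon q)$ and $w(i)=i$.
\item Otherwise, put $l(X)=n$, $R_i(X)=R_i(q)$, $k_i(X)=k_i(q)$, and let $w(i)=i$ for odd $i$ and $w(i)=i/2$ for even $i$.
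\end{itemize}
A prime $r\in\pi(X)\cap R_i(X)$ has \emph{index} $i$ and \emph{weight} $w_X(r)=w(i)$. The primes $2$ and $p$ are given weight $1$. A prime is \emph{heavy} if its weight exceeds $n/2$, and $I(X)$ is the set of indices of heavy primes. Thus $I(X)$ consists of all $i$ with $n/2<w(i)\leq n$, except that $2n$ is omitted for $O_{2n}^+(q)$, and $n$ is omitted for $O_{2n}^-(q)$ with $n$ odd.

The next lemma collects results of Vasil'ev and Vdovin \cite{VV05,VV11}; see also \cite[Section 2.2]{GSV}.

\begin{lemma}\label{l:adj}
\begin{enumerate}
\item Let $s$ be a heavy prime of index $i$, and let $r$ have index $e\neq i$ and weight at least $2$. Then $r$ and $s$ are adjacent exactly in the following cases:
\begin{itemize}
\item $X=L_n^\varepsilon(q)$, and $e+i\leq n$ or $e$ divides $i$;
\item $X=S_{2n}(q)$ or $O_{2n+1}(q)$, and $w(e)+w(i)\leq n$ or $i/e$ is an odd integer;
\item $X=O_{2n}^\varepsilon(q)$, and $w(e)+w(i)<n$, or $w(e)+w(i)=n$ and $(-1)^{e+i}=\varepsilon$, or $i/e$ is an odd integer.
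\end{itemize}
In particular, heavy primes of distinct indices are nonadjacent.
\item Primes of the same index are adjacent, and so are any two primes that are not heavy. A prime of weight $1$ is adjacent to all other primes of weight at most $n-2$. Adjacency of a given prime to a heavy prime depends only on the index of the latter.
\item Every prime in $\pi(X)$ is nonadjacent to some heavy prime other than itself.
\item If $X=L_n^\varepsilon(q)$, then $t(X)=|I(X)|=\lceil n/2\rceil$. Otherwise $(3n-2)/4\leq t(X)\leq(3n+5)/4$, and $t(X)$ is a strictly increasing function of $n$ within each row of Table~\ref{tab:d}. Some coclique of size $t(X)$ consists of one prime of each index in $I(X)$ and at most one further prime, whose weight is at least $(n-1)/2$.
\end{enumerate}
\end{lemma}

For $r\in\pi(X)$, let $N_X(r)$ be the set of $i\in I(X)$ such that $r\notin R_i(X)$ and $r$ is nonadjacent to the primes in $R_i(X)$.

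\begin{table}[ht]
\caption{The numbers $d$ for Lemma~\ref{l:N}}\label{tab:d}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
Row & $X$ & $h$ even & $h$ odd\\
\hline
1 & $S_{2n}(q)$, $O_{2n+1}(q)$, $n$ odd & $3h/2$ & $(3h+1)/2$\\
2 & $S_{2n}(q)$, $O_{2n+1}(q)$, $n$ even & $3h/2$ & $(3h-1)/2$\\
3 & $O_{2n}^\pm(q)$, $n$ odd & $3h/2$ & $(3h\pm1)/2$\\
4 & $O_{2n}^+(q)$, $n$ even & $3h/2-1$ & $(3h-1)/2$\\
5 & $O_{2n}^-(q)$, $n$ even & $3h/2+1$ & $(3h+1)/2$\\
\hline
\end{tabular}

\smallskip
{\small In row 3 with $h$ odd, the indices $h$ and $2h$ give opposite signs.}
\end{table}

\begin{lemma}\label{l:N}
Let $r\in\pi(X)$ have weight $h$.
\begin{enumerate}
\item If $h\leq n/2$, then $t(r,X)=|N_X(r)|+1$. If $h=1$, then $|N_X(r)|\leq3$. If $h\geq n/2$, then $|N_X(r)|\geq|I(X)|-1$ and $t(r,X)\geq t(X)-1$.
\item If $X=L_n^\varepsilon(q)$ and $2\leq h<n/2$, then $N_X(r)=\{i: n-h<i\leq n,\ h\nmid i\}$, so $|N_X(r)|=h-1$.
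\item If $X$ is symplectic or orthogonal and $2\leq h<n/2$, then $d-1\leq|N_X(r)|\leq d$ with $d$ as in Table~\ref{tab:d}. If $h>n/3$, then $|N_X(r)|=d$.
\item Let $r$ and $r'$ have weights in $(n/3,n/2)$. If $|N_X(r)|<|N_X(r')|$, then $N_X(r)\subseteq N_X(r')$ if and only if $X$ is symplectic or orthogonal. If $|N_X(r)|=|N_X(r')|$, then $N_X(r)\neq N_X(r')$ if and only if $X$ lies in row $4$ or $5$ and $r,r'$ have the same odd weight but distinct indices.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) are immediate from Lemma~\ref{l:adj}.

For (iii), let $e$ be the index of $r$, and first ignore the clause that $i/e$ is an odd integer. Then $N_X(r)$ consists of the $i\in I(X)$ with $w(i)>n-h$ and, if $X=O_{2n}^\varepsilon(q)$, those with $w(i)=n-h$ and $(-1)^{e+i}\neq\varepsilon$. An odd weight belongs to two indices and an even weight to one. Counting, with the omissions from $I(X)$ noted above, gives $d$. The ignored clause removes at most one index, because the weights of odd multiples of $e$ are spaced $2h$ apart. It removes none if $3h>n$.

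For (iv), observe that $|N_X(r)|$ increases strictly with the weight in this range. Suppose that $r'$ has weight $h'>h$. If $X$ is linear or unitary, then $2h'\in N_X(r)\setminus N_X(r')$. Otherwise, all indices in $N_X(r)$ have weight at least $n-h$, and so lie in $N_X(r')$. Now let $h'=h$. The two sets can differ only for $X=O^\pm_{2n}(q)$, $h$ odd and distinct indices, and only in the indices of weight $n-h$. For odd $n$ there is one such index, and it lies in exactly one of the sets. For even $n$ there are two, and each set contains one of them.
\end{proof}

\begin{lemma}\label{l:orders}
\begin{enumerate}
\item The largest element order of $X$ lies between $q^{l(X)}/2n$ and $2q^{l(X)}$.
\item If $r$ has index $e$, then the order of an $r$-element of $X$ divides $k_e(X)r^c$ for some $c\geq0$ with $r^c\leq n/w(e)$. In particular, if $w(e)^2\geq n$, $y\in\omega(X)$ and $\pi(y)\subseteq R_e(X)$, then $y$ divides $k_e(X)$. If $p>n/2$, then $p$-elements have order at most $p^2$.
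\item If $i\geq3$ is an index, then $k_i(X)\in\omega(X)$. If $e\neq i$ and $w(e)+w(i)\leq n-2$, then $k_e(X)k_i(X)\in\omega(X)$.
\item All primes in $\pi(X)$ that do not divide the order of any proper parabolic subgroup have the same index.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) is \cite[Lemma 1.3]{VGM}. For the lower bound, take the order $(q^n-\varepsilon^n)/((q-\varepsilon)(n,q-\varepsilon))$ in $L_n^\varepsilon(q)$, and an order $(q^n\pm1)/c$ with $c\leq4$ in the other groups. These orders, as well as (ii) and (iii), are read from the description of the spectra in \cite{But08,But10}. Item (iv) follows from the orders of Levi subgroups. The index in question is $n$ for $L_n(q)$, the odd one of $n-1$ and $n$ for $U_n(q)$, $2n-2$ for $O_{2n}^+(q)$, and $2n$ otherwise.
\end{proof}

\begin{lemma}\label{l:coset}
Every coset $Xx$ in $\Aut X$ contains an element $z$ with $\langle z\rangle\cap X\neq1$.
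\end{lemma}

\begin{proof}
We use the description of $\Aut X$ in \cite[Section 2.5]{GLS}. Take a subgroup $Y\simeq SL_2(q)$ of $X$ as follows. In the linear and unitary cases it acts on a $2$-space, nondegenerate in the unitary case. In the other cases it acts on a pair of totally singular $2$-spaces in duality. It acts trivially on a complement. These subgroups form one $X$-class, which is invariant under $\Aut X$, and the normalizer of $Y$ in $X$ induces $PGL_2(q)$ on $Y$.

We may therefore assume that $x$ normalizes $Y$ and induces a field automorphism $\phi$ of $Y$, say of order $k$. Let $q=q_0^k$. We may replace $x$ by a power with exponent coprime to $|\Aut X|$, and so assume that $\phi$ raises matrix entries to the power $q_0$.

The element $x^k$ centralizes $Y$, so its field part is trivial on $\mathbb F_q$. Hence it lies in the group of inner-diagonal automorphisms extended by a graph automorphism of order at most $2$. It follows that the order $j$ of $Xx^k$ is either coprime to $p$, or $j=p=2$. Choose $a\in SL_2(q_0)$ of order $p$ in the first case and of order $3$ in the second. Then $a^j\neq1$.

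By Lang's theorem, $a=g^{-1}\phi^k(g)$ for some $g\in SL_2(\overline{\mathbb F}_p)$. Then $y=g\phi(g)^{-1}$ lies in $Y$, and $(yx)^k=y'x^k$ with
$$
y'=y\phi(y)\cdots\phi^{k-1}(y)=ga^{-1}g^{-1}.
$$
Thus $x^{kj}$ and $(yx)^{kj}=(y')^jx^{kj}$ are distinct elements of $X$. One of $x$ and $yx$ is the required element.
\end{proof}

\subsection{Vanishing elements and cocliques in arbitrary groups}

We write $F(G)$ for the Fitting subgroup of $G$.

\begin{lemma}\label{l:van}
Let $G$ be a group, $M\trianglelefteq G$ and $x\in G$.
\begin{enumerate}
\item If $xM$ is vanishing in $G/M$, then $x$ is vanishing in $G$.
\item If $M$ is a simple classical group and $\langle x\rangle\cap M\neq1$, then $x$ is vanishing.
\item If $|x|$ is coprime to $6$ and $x\notin F(G)$, then $x$ is vanishing.
\item If $x\in O_r(G)$ is vanishing and $y\in O_s(G)$, where $r\neq s$, then $xy$ is vanishing.
\end{enumerate}
\end{lemma}

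\begin{proof}
Item (i) is clear, and (iii) is the main theorem of \cite{DNPST}.

For (ii), let $r$ divide $|\langle x\rangle\cap M|$. The group $M$ has an $r$-block of defect zero \cite{Mich,Wil}. A block of $G$ covering it has defect groups meeting $M$ trivially \cite[Theorem 9.26]{Nav}. None of them contains the $r$-part of $x$, so the characters of this block vanish at $x$ \cite[Corollary 5.9]{Nav}.

For (iv), let $\chi(x)=0$ and let $\theta$ be an irreducible constituent of $\chi$ on $O_r(G)$. By Clifford's theorem, the sum of the $G$-conjugates of $\theta$ vanishes at $x$. So every irreducible character of $G$ lying over the character $\theta\times1$ of $O_r(G)\times O_s(G)$ vanishes at $xy$.
\end{proof}

The following lemma is a variant of the arguments in \cite{Vas05}.

\begin{lemma}\label{l:coclique}
Let $\rho$ be a coclique in $GK(Y)$ with $|\rho|\geq5$. Then some chief factor of $Y$ has order divisible by three primes of $\rho$. Any such factor $S$ is a nonabelian simple group, and at most one prime of $\rho$ divides $|Y|/|S|$.
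\end{lemma}

\begin{proof}
Three distinct primes of $\rho$ cannot divide, respectively, the orders of three distinct factors of a chief series. Otherwise, two applications of the Frattini argument give a solvable subgroup of order divisible by all three. Its Hall subgroup for these primes has only elements of prime power order, contrary to \cite[Theorem 1]{Hig}. This yields the first assertion.

A chief factor that is not simple has a complete prime graph. So a chief factor of order divisible by two primes of $\rho$ is nonabelian simple.

Suppose that distinct $r,r'\in\rho$ divide $|Y|/|S|$, and take $s\in\rho\cap\pi(S)$ different from both. By the first paragraph, $r$ and $r'$ divide the order of the same factor $T$, other than $S$, of a chief series through $S$. Then $T$ is simple. Outer automorphism groups of simple groups are solvable, so $Y/(C_Y(S)\cap C_Y(T))$ contains $S\times T$. Hence $rs\in\omega(Y)$, a contradiction.
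\end{proof}

\begin{lemma}[{\cite[(36.2)]{Asch}}]\label{l:HH}
Let $r,s,v$ be distinct primes, where $s$ is odd and is not a Fermat prime. Let an element $c$ of order $s$ act on a $v$-group $Q$, and let $V$ be an $\mathbb F_r[Q\langle c\rangle]$-module on which $[Q,c]$ acts nontrivially. Then $C_V(c)\neq0$.
\end{lemma}

\section{Proof of Theorem \ref{t:main}: a classical composition factor}

From now on, $L$ is as in Theorem~\ref{t:solution}, $p$ is its characteristic, and $\Vo(G)=\Vo(L)$. By Lemma~\ref{l:van}(ii), this set is $\omega(L)\setminus\{1\}$. In particular, $\omega(L)\subseteq\omega(G)$, and every divisor of the order of a vanishing element of $G$ lies in $\omega(L)$. Note that $|I(L)|\geq50$ and that the heavy primes of $L$ exceed $50$.

\begin{lemma}\label{l:factor}
Heavy primes of $L$ with distinct indices are nonadjacent in $GK(G)$. The group $G$ has a simple chief factor $S$ such that $k_i(L)$ is coprime to $|G|/|S|$ for all but at most one $i\in I(L)$. This factor is alternating, or is classical with $\prk S\geq60$.
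\end{lemma}

\begin{proof}
Let $F=F(G)$. If a heavy prime $r$ does not divide $|G/F|$, then a vanishing element of order $r$ lies in $O_r(G)$. By Lemma~\ref{l:van}(iv), all such primes have the same index. So there is a set $\rho$ of $|I(L)|-1$ heavy primes with distinct indices that divide $|G/F|$. By Lemma~\ref{l:van}(iii), $\rho$ is a coclique in $GK(G/F)$.

Lemma~\ref{l:coclique} gives a simple chief factor $S$ of $G/F$ whose order is divisible by all but at most one of the primes of $\rho$. Thus $t(S)\geq48$. Sporadic and exceptional groups have no cocliques of size greater than $12$ \cite{VV11}. So $S$ is alternating of degree greater than $100$, or classical with $\prk S\geq60$.

In both cases $S$ involves $A_{20}$, so a Sylow $5$-subgroup of $G/F$ has an elementary abelian section of order $5^4$. If a $5$-group has no elementary abelian subgroup of order $5^3$, then all its subgroups are $3$-generated, by a theorem of Thompson \cite[III.12.3]{Hup}. Hence $G/F$ has an elementary abelian subgroup $E$ of order $5^3$.

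Suppose that $rs\in\omega(G)$ for heavy primes $r$ and $s$ of distinct indices. An element of order $rs$ is not vanishing, so it lies in $F$. The group $E$ acts on the nontrivial groups $\Omega_1(Z(O_r(G)))$ and $\Omega_1(Z(O_s(G)))$. Choose an irreducible submodule in each. The kernels of these two modules have index at most $5$ in $E$, so they intersect nontrivially. Thus a $5$-element $x\notin F$ centralizes an element $y\in F$ of order $rs$. Now $xy$ is vanishing by Lemma~\ref{l:van}(iii), and $rs\in\omega(L)$. This contradiction proves the first assertion.

Finally, suppose that two heavy primes of distinct indices divide $|G|/|S|$. Add to them three primes of $\rho\cap\pi(S)$ having other indices. The resulting coclique of $GK(G)$ contradicts Lemma~\ref{l:coclique}.
\end{proof}

Let $K$ be the centralizer of $S$ in $G$. Then $\overline G=G/K$ is almost simple with socle $S$. Let $H$ be the preimage of $S$ in $G$. We call a prime of $\pi(G)$ \emph{good} if it does not divide $|G|/|S|=|K|\cdot|\overline G/S|$. An index $i\in I(L)$ is \emph{good} if all primes in $R_i(L)$ are good, and in this case $k_i(L)\in\omega(S)$.

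\begin{lemma}\label{l:alt}
The group $S$ is not alternating.
\end{lemma}

\begin{proof}
Let $S=A_m$. Any two odd primes not exceeding $m/2$ are adjacent in $GK(S)$. So, with at most two exceptions, an index $i\in I(L)$ is good and all primes in $R_i(L)$ exceed $m/2$. For such $i$, the number $k_i(L)\in\omega(A_m)$ is a prime in $(m/2,m]$. By Lemma~\ref{l:k}(i), any two such indices $i,i'$ satisfy $2^{\varphi(i)-\varphi(i')}<8n$.

By Lemma~\ref{l:nagura}, $I(L)$ contains three primes, and they have $\varphi(i)>n/2-1$. It also contains three indices with $\varphi(i')\leq n/3+4$. In the linear and unitary cases, take multiples of $6$. In the other cases, take the three indices whose weights are multiples of $3$ in $(n/2,n/2+6]$. Therefore $2^{n/6-5}<8n$, which is false for $n\geq100$.
\end{proof}

Thus $S$ is a classical group with $m=\prk S\geq60$, over a field of order $u=v^f$ and characteristic $v$. By Lemma~\ref{l:van}(i),(ii),
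\begin{equation}\label{e:van}
|x|\in\omega(L)\quad\text{for all }x\in G\text{ with }\langle xK\rangle\cap S\neq1.
\end{equation}
In particular, $\omega(S)\subseteq\omega(L)$. A number whose prime divisors are all good lies in $\omega(L)$ if and only if it lies in $\omega(S)$.

\begin{lemma}\label{l:K}
\begin{enumerate}
\item If $r\in\pi(S)$ and $w_S(r)=1$, then $N_L(r)$ contains at most three good indices. In particular, $v$ is not heavy in $L$.
\item Let $r\in\pi(K)\setminus\{v\}$. Let $s\neq v$ be an odd good prime that is not a Fermat prime and divides the order of a proper parabolic subgroup of $S$. Then $rs\in\omega(L)$.
\item If $r\in\pi(K)\setminus\{v\}$, then $r\in\pi(L)$ and $N_L(r)$ contains at most two good indices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The prime $r$, together with one prime of each good index in $N_L(r)$, forms a coclique in $GK(S)$. Since $t(r,S)\leq4$, the claim follows.

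(ii) Let $R$ be a Sylow $r$-subgroup of $K$ and let $Y$ be its normalizer in $H$. Then $Y$ maps onto $S$. Choose $c\in Y$ of order $s$ whose image lies in a proper parabolic subgroup, with unipotent radical $U$. This image does not centralize $U$. The preimage of $U$ in $Y$ has order coprime to $s$, so it has a $c$-invariant Sylow $v$-subgroup $Q$. We have $[Q,c]\not\leq K$.

Put $V=R/\Phi(R)$. If $[Q,c]$ acts nontrivially on $V$, then $C_V(c)\neq0$ by Lemma~\ref{l:HH}. Otherwise the normal subgroup $C_Y(V)$ of $Y$ maps onto $S$. Its index in $Y$ is then coprime to $s$, so it contains $c$. In both cases $c$ centralizes an element of order $r$ in $R$, and \eqref{e:van} applies.

(iii) If $R_i(L)$ contains a Fermat prime, then $i$ is a power of $2$. This happens for at most one $i\in I(L)$. By Lemma~\ref{l:orders}(iv), the primes of $S$ that do not divide the order of a proper parabolic subgroup are pairwise adjacent. So they occur in $R_i(L)$ for at most one $i\in I(L)$. Item (ii) applies to all other good indices.
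\end{proof}

\begin{lemma}\label{l:good}
Every prime $r$ with $w_L(r)>n/3$ is good. If $r\in\pi(K)\setminus\{v\}$, then $w_L(r)\leq3$, and $w_L(r)\leq2$ when $L$ is symplectic or orthogonal.
\end{lemma}

\begin{proof}
Let $r$ have index $e$ and weight greater than $n/3$ in $L$, and suppose that $r$ is not good. Since $|N_L(r)|>30$, Lemma~\ref{l:K} shows that $r\notin\pi(K)$ and that $r$ is not a prime of weight $1$ in $S$. So $r$ divides $|\overline G/S|$ but does not divide the order of the group of outer diagonal and graph automorphisms. Thus, up to conjugacy in $\Aut S$, the group $\overline G$ contains a field automorphism of order $r$. It centralizes a group $S_0$ of the same type as $S$ over the field of order $u_0=u^{1/r}$.

Let $i\in N_L(r)$ be good and let $s\in R_i(L)$. By \eqref{e:van}, $s$ divides $|S|$ but not $|S_0|$. Hence $u_0$ and $u_0^r$ have different orders modulo $s$, and so $s\equiv1\pmod r$. This proves that
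\begin{equation}\label{e:cong}
k_i(L)\equiv1\pmod r\quad\text{for every good }i\in N_L(r).
\end{equation}

Arrange the numbers $64\cdot2^c$, $72\cdot2^c$, $96\cdot2^c$, $108\cdot2^c$, $c\geq0$, in increasing order $x_1<x_2<\cdots$. Then $x_{k+2}\leq3x_k/2$ for all $k$. So $I(L)$ contains two of these numbers, $i_1<i_2$, with weights in $[2n/3,n)$.

Assume first that $r$ is heavy. Then all indices other than $e$ are good. If $e$ does not divide $i\in\{i_1,i_2\}$, then $i\in N_L(r)$ by Lemma~\ref{l:adj}(i). By \eqref{e:cong} and Lemma~\ref{l:k}(ii), $r$ divides $q^{i/2}-1$, so $e$ divides $i$ after all. Therefore $e$ divides the even number $i_2-i_1$, and $w(e)\leq w(i_2)-w(i_1)<n/3$. This is a contradiction.

So all indices in $I(L)$ are good, and the same argument now applies to every $r$ of weight greater than $n/3$. Finally, $|N_L(r)|\leq2$ for $r\in\pi(K)\setminus\{v\}$ by Lemma~\ref{l:K}(iii). The last assertion follows from Lemma~\ref{l:N}.
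\end{proof}

\begin{lemma}\label{l:tS}
We have $t(S)=t(L)$, and $R_j(S)$ contains a good prime for every $j\in I(S)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l:adj}(iv) and \ref{l:good}, $GK(L)$ has a coclique of size $t(L)$ consisting of good primes. So $t(S)\geq t(L)$. Let $J\supseteq I(S)$ be the set of indices of the coclique of $GK(S)$ described in Lemma~\ref{l:adj}(iv). Let $J_0$ consist of those $j\in J$ for which $R_j(S)$ has no good prime, and put $b=|J_0|$. Choosing good primes for the other indices, we get $t(S)\leq t(L)+b$. It remains to prove that $b=0$.

Assume that $b\geq1$ and put $P=\prod_{j\in J_0}k_j(S)$. We bound $P$ from both sides.

For $j\in J$, let $j'=j$ if $S$ is linear or unitary, and let $j'=2w(j)$ otherwise. Then $j'\geq t(S)\geq t(L)$ and $\varphi(j')=\varphi(j)$. The primes in $R_j(S)$ are congruent to $1$ modulo $j'$, so all prime divisors of $P$ exceed $n/2$. If $L$ is linear or unitary, then $j'\geq50$ and $\varphi(j)\geq16$. Otherwise $j'\geq75$ and $\varphi(j)\geq24$. By Lemma~\ref{l:k}(i), we have $\log_uk_j(S)>\varphi(j)-1-\log_2(\varphi(j)+1)$. Hence
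\begin{equation}\label{e:low}
P>u^{b\lambda},\quad\text{where }\lambda=\begin{cases}10.9&\text{if $L$ is linear or unitary},\\ 18&\text{otherwise}.\end{cases}
\end{equation}

For each prime $r$, the number $(P)_r$ lies in $\omega(S)\subseteq\omega(L)$. By Lemmas \ref{l:orders}(ii) and \ref{l:good}, the $\pi(K)$-part of $P$ divides
$$
p^2(q-\varepsilon)^2(q+\varepsilon)(q^2+\varepsilon q+1)\quad\text{or}\quad p^2(q^2-1)^2(q^2+1),
$$
according as $L=L_n^\varepsilon(q)$ or not. So this part is less than $q^8$.

Now let $r\in\pi(P)\setminus\pi(K)$. Then $r$ divides $|\overline G/S|$, and $|\Out S|_r=(f)_r$. We claim that $(P)_r\leq(f)_r^2$. For $r=p$ this follows from Lemma~\ref{l:orders}(ii). Otherwise, let $e$ be the index of $r$ in $L$ and put $y=(k_e(L))_r$. We have $w(e)\leq n/3$, because $r$ is not good.

The neighbors of $r$ in $GK(S)$ either have the same index in $S$ as $r$ or are not heavy in $S$. Each of these two sets is a clique, so it meets $R_i(L)$ for at most one $i\in I(L)$. More than two indices in $I(L)$ have weight at most $2n/3-2$. So there is a heavy prime $s$ of $L$ with $w_L(s)\leq2n/3-2$ and $rs\notin\omega(S)$.

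By Lemma~\ref{l:orders}(iii), $G$ has an element of order $ys$. Its image in $\overline G$ has the same order, and the $s$-part of the image lies in $S$. So the $r$-part generates a subgroup meeting $S$ trivially, and $y\leq(f)_r$. Now Lemma~\ref{l:orders}(ii) gives $(P)_r\leq ry\leq(f)_r^2$, as claimed. If such a prime $r$ exists, then $f>50$ and $f^2<u^{1/3}$. Altogether,
\begin{equation}\label{e:up}
P<q^8u^{1/3}.
\end{equation}

Take a prime $i$ with $5n/6<i<n$. Since $(i,q\pm1)\leq q+1$, we have $k_i(L)>q^i/(q+1)^2\geq4q^{i-2}/9$. Also $k_i(L)\in\omega(S)$, so $k_i(L)\leq2u^{l(S)}$, where $l(S)\leq2t(S)-1$. Therefore
$$
q^{5n/6-2}<u^{2t(S)+2}\leq u^{2t(L)+2b+2}\leq u^{b(2t(L)+4)}.
$$
Together with \eqref{e:low} and \eqref{e:up}, this gives
$$
\lambda<\frac13+\frac{8(2t(L)+4)}{5n/6-2}.
$$
For $n\geq100$, the right side is less than $10.7$ if $2t(L)\leq n+1$, and less than $15.8$ if $2t(L)\leq(3n+5)/2$. In both cases we have a contradiction.
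\end{proof}

\section{Proof of Theorem \ref{t:main}: the type and the field of $S$}\label{s:ident}

Put $t=t(L)=t(S)$. Since $\omega(S)\subseteq\omega(L)$, Lemma~\ref{l:orders}(i) gives
\begin{equation}\label{e:torus}
u^{l(S)}\leq4m\,q^{l(L)}.
\end{equation}
This is our upper bound for $u$. The lower bounds will come from primitive divisors.

\begin{lemma}\label{l:transfer}
Let $r$ and $r'$ be primes whose weights in $L$ lie in $(n/3,n/2-3]$.
\begin{enumerate}
\item $2\leq w_S(r)<m/2$ and $|N_S(r)|=|N_L(r)|$.
\item $N_S(r)\subseteq N_S(r')$ if and only if $N_L(r)\subseteq N_L(r')$.
\item If $w_L(r)\geq n/3+3$, then $w_S(r)>m/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgraph of $GK(L)$ induced on the good primes. It is also an induced subgraph of $GK(S)$. It contains $r$, $r'$, and a heavy prime of each index in each of the two groups.

By Lemmas \ref{l:adj}(iv) and \ref{l:N}, we have $30<t(r,L)\leq t-2$. If $r$ were heavy in $S$, it would lie in a coclique of $\Gamma$ of size $|I(S)|\geq t-1$. So $r$ is not heavy in either group, and its nonneighbors are heavy in both. Hence $|N_L(r)|+1$ and $|N_S(r)|+1$ are both equal to the largest size of a coclique of $\Gamma$ containing $r$. Lemma~\ref{l:N}(i) now gives (i). Each inclusion in (ii) says that every nonneighbor of $r$ in $\Gamma$ is a nonneighbor of $r'$, so (ii) holds.

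For (iii), Lemmas \ref{l:adj}(iv) and \ref{l:N} give $t(r,L)>(2t+7)/3$ when $w_L(r)\geq n/3+3$. They give $t(r,S)\leq(2t+7)/3$ when $w_S(r)\leq m/3$. Since $t(r,S)=t(r,L)$, the claim follows.
\end{proof}

We call an integer $h$ \emph{medium} if $n/3+3\leq h\leq n/2-3$. There are at least ten medium integers, and they are consecutive.

\begin{lemma}\label{l:type}
Either $L$ and $S$ are both linear or unitary and $m\in\{n,n+1\}$, or they lie in the same row of Table~\ref{tab:d} and $m=n$.
\end{lemma}

\begin{proof}
Apply Lemmas \ref{l:N}(iv) and \ref{l:transfer} to two primes of distinct medium weights. It follows that $S$ is linear or unitary if and only if $L$ is. The equality $t(S)=t(L)$ then gives $|m-n|\leq2$. So \eqref{e:torus} implies
\begin{equation}\label{e:32}
u\leq q^{3/2},
\end{equation}
for otherwise $q^{l(L)/2-3}<4(n+2)$, which is false.

Suppose that both groups are linear or unitary. Then $|m-n|\leq1$, and we must exclude $m=n-1$. By Lemmas \ref{l:N}(ii) and \ref{l:transfer}(i), a prime whose weight in $L$ lies in $(n/3,n/2-3]$ has the same weight in $S$. By Lemma~\ref{l:nagura}, there is a prime $i$ with $n/2+3<i<2n/3-1$. Put $h=n-i$. Then $h-1$, $h$ and $h+1$ all lie in $(n/3,n/2-3]$.

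Let $s\in R_i(L)$. This prime is adjacent to the primes of $R_{h-1}(L)$ and $R_h(L)$, but not to those of $R_{h+1}(L)$. All these primes are good, so the same holds in $GK(S)$. Assume that $m=n-1$, and let $j=w_S(s)$. The nonadjacency gives $j\geq m-h=i-1$. If $j=i$, then $h$ divides $i$. If $j>i$, then $h(h-1)$ divides $j$. Both are impossible, so $j=i-1$.

By Lemma~\ref{l:orders}(ii), $k_i(L)$ divides $k_{i-1}(S)$. Hence $q^{i-1}<4i\,u^{(i-1)/2}$ by Lemma~\ref{l:k}(i). Since $4i<2^{(i-1)/4}$, we get $u>q^{3/2}$, contrary to \eqref{e:32}.

Now suppose that both groups are symplectic or orthogonal. By Lemmas \ref{l:N}(iii) and \ref{l:transfer}, for a prime $r$ of medium weight in $L$, the number $|N_L(r)|=|N_S(r)|$ is given by Table~\ref{tab:d} in both groups. Fix an odd medium $h$.

If $L$ lies in row 4 or 5, then primes of indices $h$ and $2h$ give two distinct sets $N_L(r)$ of the same size. The same is then true in $S$, so $S$ lies in row 4 or 5 by Lemma~\ref{l:N}(iv). The common size is congruent to $1$ modulo $3$ in row 4 and to $2$ in row 5. So the rows of $L$ and $S$ coincide.

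If $L$ lies in one of rows 1--3, then an even medium weight gives a size divisible by $3$. So $S$ also lies in one of rows 1--3. Comparing the residues modulo $3$ given by the weight $h$, we see that the rows coincide, unless $L$ lies in row 1 or 2 and $S$ lies in row 3.

In this remaining case, all primes in $R_h(q)\cup R_{2h}(q)$ give the same size $(3h\pm1)/2$. So they all have the same index $j\in\{h,2h\}$ in $S$. By Lemma~\ref{l:orders}(ii),(iii), the number $k_h(q)k_{2h}(q)=k_h(q^2)$ divides $k_j(S)$. Hence
$$
q^{2\varphi(h)}<4(\varphi(h)+1)u^{\varphi(h)}.
$$
As $h$ is odd and $h>36$, we have $\varphi(h)\geq24$ and $4(\varphi(h)+1)<2^{\varphi(h)/2}$. Again $u>q^{3/2}$, a contradiction.

Thus $L$ and $S$ lie in the same row, and $m=n$ by Lemma~\ref{l:adj}(iv).
\end{proof}

\begin{lemma}\label{l:field}
Either $S\simeq L$, or $q$ is odd, $S=O_{2n+1}(q)$ and $L=S_{2n}(q)$.
\end{lemma}

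\begin{proof}
Consecutive numbers of the form $5\cdot2^\alpha$, $7\cdot2^\alpha$, $9\cdot2^\alpha$ with $\alpha\geq3$ have ratio at most $7/5$. So one of them, say $h$, lies in $(n/3,n/2-3]$. Let $e$ be the index of weight $h$, that is, $e=h$ in the linear and unitary cases and $e=2h$ otherwise.

If $r\in R_e(L)$, then $|N_S(r)|=|N_L(r)|$. By Lemmas \ref{l:N}(ii),(iii) and \ref{l:type}, this forces $w_S(r)=h$. So $R_e(L)\subseteq R_e(S)$, and $k_e(L)$ divides $k_e(S)$. By Lemma~\ref{l:k}(iii), this means that $\Phi_e(q)$ divides $\Phi_e(u)$.

Suppose that $u\neq q$. Then $\Phi_e(u)/\Phi_e(q)$ is an integer greater than $1$ whose prime divisors are congruent to $1$ modulo $e$. Hence
$$
(u/q)^{\varphi(e)}>4e/5>4n/15.
$$
On the other hand, $2\varphi(e)\leq e<l(L)\leq l(S)$, and so \eqref{e:torus} gives
$$
(u/q)^{2\varphi(e)}\leq4(n+1).
$$
These inequalities are incompatible for $n\geq100$. Thus $u=q$.

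Let $L=L_n^\varepsilon(q)$ and $S=L_m^\tau(q)$. A prime of odd medium weight has the same index in both groups, so $\tau=\varepsilon$. Then $\pi(S)\subseteq\pi(L)$ gives $m=n$. In row 3, the same inclusion shows that the signs of $S$ and $L$ agree. In rows 4 and 5 there is nothing more to prove. In rows 1 and 2, we have $S_{2n}(q)\simeq O_{2n+1}(q)$ for even $q$. For odd $q$, the number $p(q^{n-1}+1)$ lies in $\omega(S_{2n}(q))\setminus\omega(O_{2n+1}(q))$ \cite{But10}. Since $\omega(S)\subseteq\omega(L)$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t:main}: the subgroup $K$ is trivial}

Assume that $K\neq1$, and let $V=K/M$ be a chief factor of $G$. Recall that $v=p$, so $\pi(K)\subseteq\pi(L)$ by Lemma~\ref{l:K}(iii).

\begin{lemma}\label{l:cover}
The group $V$ is an elementary abelian $r$-group on which $S$ acts faithfully, and $\omega(H/M)\subseteq\omega(L)$. Moreover, $S\not\simeq L$.
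\end{lemma}

\begin{proof}
Suppose that $V$ is nonabelian. By Lemma~\ref{l:adj}(iii), there is a heavy prime $s$ with $2s\notin\omega(L)$, and this prime is good. Let $c\in H/M$ have order $s$. If $c$ moves a simple factor of $V$, then it centralizes a diagonal copy of this factor. Otherwise it induces on each simple factor an automorphism of coprime order, which is trivial or a field automorphism. In all cases $c$ centralizes an involution of $V$, contrary to \eqref{e:van}.

So $V$ is an elementary abelian $r$-group with $r\in\pi(L)$, and \eqref{e:van} shows that $\omega(H/M)\subseteq\omega(L)$. If $S$ acted trivially on $V$, then $r$ would be adjacent to all other primes in $\pi(S)=\pi(L)$. This contradicts Lemma~\ref{l:adj}(iii).

If $S\simeq L$, then $H/M$ is a proper cover of $L$ with the same spectrum as $L$. By \cite[Theorem 3.6]{Survey}, a nonabelian simple group with such a cover is ${}^3D_4(2)$, $U_5(2)$, or a unitary group of dimension $3$. So $S\not\simeq L$.
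\end{proof}

The configuration that remains was treated for the whole spectrum in \cite{GV15}. We give a direct argument.

\begin{lemma}\label{l:BC}
The case $S=O_{2n+1}(q)$, $L=S_{2n}(q)$ with $q$ odd is impossible.
\end{lemma}

\begin{proof}
By \cite{But10}, every element order of $L$ divides $(q^n\pm1)/2$ or a number
\begin{equation}\label{e:sp}
p^k\operatorname{lcm}(q^{n_1}\pm1,\dots,q^{n_c}\pm1),
\end{equation}
where either $k=0$, $c\geq2$ and $\sum n_i=n$, or $k\geq1$ and $\sum n_i<n$.

If $g\in S$ has order $y$ and $1+g+\dots+g^{y-1}$ is nonzero on $V$, then some preimage of $g$ in $H/M$ has order $ry$. So $ry\in\omega(L)$. This applies in two situations.
\begin{itemize}
\item $r\nmid y$ and $C_V(g)\neq0$.
\item $r\neq p$ and $\langle g\rangle$ is a complement in a Frobenius subgroup of $S$ whose kernel is an abelian $p$-group. Here $V$ contains a free $\langle g\rangle$-submodule after extension of scalars.
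\end{itemize}
We take $g$ in the subgroup of $S$ formed by the elements of a Levi subgroup $GL_n(q)$ of $SO_{2n+1}(q)$ that have square determinant.

Suppose that $r=2$. Let $j$ be the largest power of $2$ less than $n$. By \eqref{e:sp}, the exponent of a Sylow $2$-subgroup of $L$ divides $y=(q^j-1)_2$. Take an element $A$ of order $y$ in a Singer subgroup of $GL_j(q)$, and let $g=\diag(A,\det A^{-1},1,\dots,1)$. This element acts on the block unitriangular group $\mathbb F_q^j$ linking its first two blocks as multiplication by $A\det A$. The latter has order $y$, since $\det A$ has smaller order than $A$. We obtain a Frobenius group, so $2y\in\omega(L)$, a contradiction.

For odd $r$, choose odd integers $a$ and $b$ with $a+b=2\lfloor n/2\rfloor$ and $0<|a-b|\leq4$. Take $s_a\in R_a(q)$ and $s_b\in R_b(q)$. These primes are good, so they differ from $r$. If a number \eqref{e:sp} is divisible by $s_as_b$, then $q^a-1$ and $q^b-1$ occur among its terms. For even $n$ there are no other terms and $k=0$. For odd $n$, the only other possible term is $q\pm1$.

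Suppose that $r\neq2,p$. If $n$ is odd, then $r$ is adjacent to the primes of $R_n(q)$ by Lemma~\ref{l:K}(ii). So in this case $r$ divides $q^n-1$, and hence does not divide $q+1$. We may assume that $z=(q^a-1)_r\geq(q^b-1)_r$. The preceding paragraph then shows that $rzs_as_b\notin\omega(L)$.

Take elements $A$ and $B$ of orders $zs_a$ and $s_b$ in Singer subgroups of $GL_a(q)$ and $GL_b(q)$. Let $g=\diag(A,B)$, padded with $1$ if $n$ is odd. Every eigenvalue of $g$ on the block unitriangular group of $a\times b$ matrices has order $zs_as_b=|g|$. We again obtain a Frobenius group, so $rzs_as_b\in\omega(L)$, a contradiction.

Finally, let $r=p$. A composition factor of $V\otimes\overline{\mathbb F}_p$ is a tensor product of Frobenius twists of restricted irreducible modules for the simply connected group of type $B_n$. Since $p$ is odd, each of these modules has the same set of weights as the module with the same highest weight in characteristic zero \cite{Pre}. So each has the zero weight or the highest weight of the spin module among its weights. Both weights are trivial on the maximal torus of the Levi subsystem subgroup $SL_n$.

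Therefore every $p'$-element of $SL_n(q)\leq S$ has a nonzero fixed vector in $V$. Take such an element of order $s_as_b$ if $n$ is even, and of prime order $s\in R_n(q)$ if $n$ is odd. Then $ps_as_b$ or $ps$, respectively, lies in $\omega(L)$. This contradicts \eqref{e:sp}.
\end{proof}

Lemmas \ref{l:field}, \ref{l:cover} and \ref{l:BC} show that $K=1$. So $G=\overline G$ is almost simple, and its socle is described in Lemma~\ref{l:field}. This proves Theorem~\ref{t:main}, and with it Theorem~\ref{t:solution}.

\end{document}
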